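# Cutset first moments in percolation: a capacity bound, and Lyons' conjecture up to a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang proved that Kahn's restricted first moment on cutsets determines the critical probability $p_c$ of every locally finite graph. We strengthen this in two directions. First, we prove a capacity bound at each fixed parameter, including $p_c$. It implies Tang's theorem, Li's site version, and Lyons' conductance lower bound for trees. Second, we remove Kahn's restriction on paths: Lyons' original threshold satisfies $p_{\rm cut}\ge (p_c/(2-p_c))^2$ on every graph. The exponent $2$ is optimal. The examples showing this also answer Tang's question of whether the edge and vertex versions of $p_{\rm cut}$ can differ.

## 1. Previously known results

Let $G=(V,E)$ be infinite, connected and locally finite, with root $x$. Multiple edges are allowed. For Bernoulli bond percolation, let $C(x)$ be the open cluster of $x$ and put $\theta(p)=\mathbb P_p(|C(x)|=\infty)$.

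A *cutset* $\Pi$ is a set of edges, or of vertices other than $x$, whose removal leaves $x$ in a finite component. For $e\in\Pi$, let $A(e,\Pi)$ be the event that an open path from $x$ ends with $e$ and avoids $\Pi\setminus\{e\}$. Put

$$
L_p(\Pi)=\mathbb E_p|C(x)\cap\Pi|,\qquad K_p(\Pi)=\sum_{e\in\Pi}\mathbb P_p(A(e,\Pi)).
$$

Then $\theta(p)\le K_p(\Pi)\le L_p(\Pi)$. Define

$$
p_{\rm cut}=\sup\{p:\inf_\Pi L_p(\Pi)=0\},\qquad p'_{\rm cut}=\sup\{p:\inf_\Pi K_p(\Pi)=0\}.
$$

A further subscript $E$ or $V$ specifies edge or vertex cutsets. The following results are known.

* Lyons [6] proved $p_{\rm cut}=p_c$ for trees and conjectured it for all graphs. Kahn [4] disproved this and proposed $p'_{\rm cut}$ instead.
* **Tang [9] proved $p'_{{\rm cut},E}=p'_{{\rm cut},V}=p_c$ for every $G$**, using a differential inequality of Duminil-Copin and Tassion [1]. He also showed $p_{{\rm cut},E}\le p_{{\rm cut},V}\le p_c$ and asked whether the first inequality can be strict.
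* Li [5] proved $p'_{{\rm cut},V}=p_c$ for site percolation on every $G$, and showed that the edge-cutset version fails for site percolation.
* For trees, Lyons [7] decided percolation at every $p$; see also [8, Theorem 5.24]. Give an edge $e$ at depth $|e|\ge1$ conductance $p^{|e|}/(1-p)$, and let $\mathcal C$ be the effective conductance from $x$ to infinity. Then
$$
\frac{\mathcal C}{1+\mathcal C}\le\theta(p)\le\frac{2\mathcal C}{1+\mathcal C}.\tag{1}
$$

The theorems of Tang and Li give no sufficient condition for percolation at $p_c$, and no upper bound on $L_p$. To my knowledge, no lower bound for $p_{\rm cut}$ in terms of $p_c$ alone was known.

## 2. New results

### A capacity bound on every graph

The first theorem covers bond and site percolation. An *element* is an edge in the bond case. In the site case it is a vertex other than $x$, and $x$ is declared open. Elements $e$ are open independently with probabilities $p_e\in(0,1)$, and cutsets consist of elements.

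On $A(e,\Pi)$, consider the elements that lie on every open path witnessing this event. All self-avoiding witnesses visit them in the same order. List them in that order:

$$
\mathbf s(e,\Pi)=(e_1,\dots,e_N),\qquad e_N=e,\qquad N=N(e,\Pi).
$$

Call a nonnegative function $w$ on finite sequences of elements *admissible* if

$$
\sum_{j=1}^k w(e_1,\dots,e_j)\le1\quad\text{for every sequence }(e_1,\dots,e_k).
$$

Define

$$
\Phi_w(\Pi)=\sum_{e\in\Pi}\frac{\mathbb E[w(\mathbf s(e,\Pi));A(e,\Pi)]}{1-p_e},
\qquad
\operatorname{Cap}=\sup_{w\text{ admissible}}\ \inf_\Pi\Phi_w(\Pi),
$$

where $\Pi$ ranges over finite cutsets that are minimal under inclusion.

**Theorem 1.** *For independent bond or site percolation on any $G$, the probability $\theta$ that $C(x)$ is infinite satisfies*

$$
\theta\ge\frac{\operatorname{Cap}}{1+\operatorname{Cap}}.
$$

*The right side is read as $1$ if $\operatorname{Cap}=\infty$.*

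**Corollary 2.** *Let $p_e\equiv p\in(0,1)$, and take infima over finite minimal cutsets.*

**(a)** *For every summable $g:\{1,2,\dots\}\to(0,\infty)$,*

$$
\inf_\Pi\sum_{e\in\Pi}\mathbb E_p[g(N(e,\Pi));A(e,\Pi)]\le(1-p)\frac{\theta(p)}{1-\theta(p)}\sum_k g(k).
$$

**(b)** *For $0<r<p$,*

$$
\inf_\Pi K_r(\Pi)\le\frac{r(1-p)}{p-r}\cdot\frac{\theta(p)}{1-\theta(p)}.
$$

*Consequently the theorems of Tang and Li hold, even with only minimal cutsets allowed.*

**(c)** *For bond percolation on a tree, $\operatorname{Cap}\ge\mathcal C$. Thus Theorem 1 contains the lower bound in (1), and is sharp within a factor $2$ on every tree at every $p$.*

Tang's theorem comes from taking $g$ exponential in (a). To see what general $g$ adds, take spherically symmetric trees with level sizes of order $n2^n$ and $n^22^n$. For both, $\inf K_p$ vanishes when $p<1/2$ and is positive at $p=1/2$. By (1), only the second percolates at $1/2$. Part (a) with $g(k)=k^{-2}$ detects this. The first tree shows that $\theta(p)=0$ does not force the infimum in (a) to vanish for $g(k)=1/k$.

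### Removing Kahn's restriction

The remaining results concern bond percolation.

**Theorem 3.** *For every $G$,*

$$
\left(\frac{p_c}{2-p_c}\right)^2\le p_{{\rm cut},E}\le p_{{\rm cut},V}\le p_c.\tag{2}
$$

*More precisely, let $0<s<p<1$ and $r=(s/(2-s))^2$, and let $\kappa=\inf_\Pi L_r(\Pi)$ over edge cutsets. Then*

$$
\theta(p)^2\ge1-\left(\frac{1-p}{1-s}\right)^{\kappa}.\tag{3}
$$

The left side of (2) is at least $\max(p_c^2/4,\,p_c^4)$. In particular, with no assumption on degrees,

$$
p_{\rm cut}>0\iff p_c>0,\qquad p_{\rm cut}<1\iff p_c<1.
$$

Theorem 3 also yields an exact characterization of $p_c$ that places no restriction on paths.

**Corollary 4.** *Let $p\in[0,1)$, and let $\omega$ and $\xi$ be independent Bernoulli$(p)$ and Bernoulli$(r)$ configurations. Then $p<p_c$ if and only if, for some $r>0$, almost surely*

$$
\inf_{\Pi\text{ edge cutset}}\mathbb E\big[\,|C_{\omega\cup\xi}(x)\cap\Pi|\ \big|\ \omega\,\big]=0.
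$$

The square in (2) is unavoidable.

**Theorem 5.** *Whenever $0<c<1$ and $c^2\le s\le t\le c$, there is a simple graph with*

$$
(p_{{\rm cut},E},\,p_{{\rm cut},V},\,p_c)=(s,t,c).
$$

Taking $s<t$ answers Tang's question [9, Section 5.2].

## 3. Proof of Theorem 1 and Corollary 2

We use the random set of Duminil-Copin and Tassion [1], the complement of the cluster of the boundary. In place of their differential inequality, we use the fact that the open pivotal elements form a single chain.

### Proof of Theorem 1

It suffices to treat site percolation on a graph $H$ with an open root $o$. For bond percolation, let $H$ be the line graph of $G$, together with a root $o$ adjacent to the edges at $x$. For every $F\subseteq E$, the edges of the component of $x$ in $(V,F)$ are exactly the non-root vertices of the component of $o$ in $H[F\cup\{o\}]$. So cutsets, the events $A$, the sequences $\mathbf s$, and $\theta$ all correspond.

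In this proof $\partial$ denotes the outer vertex boundary. Fix an admissible $w$ and $n\ge1$. Let $\Lambda$ be the ball of radius $n$ about $o$, together with the finite components of its complement. Then $\Lambda$ is finite and every component of $H-\Lambda$ is infinite.

Declare all sites outside $\Lambda$ open. Let $W$ be the set of sites joined to $\Lambda^c$ by an open path, so $W\supseteq\Lambda^c$. Put $\mathcal E=\{o\in W\}$ and $\theta_n=\mathbb P(\mathcal E)$. Then $\theta_n<1$ and $\theta_n\to\theta$.

**Step 1: a minimal cutset.** Let $U$ be a possible value of $W$ with $o\notin U$. The event $\{W=U\}$ depends only on the sites of $U\cup\partial U$, and forces $\partial U$ to be closed. In particular $o\notin\partial U$.

Let $S_U\subseteq\Lambda$ be the component of $o$ in $H-(U\cup\partial U)$, and put

$$
\Pi_U=\partial S_U\subseteq\partial U.
$$

This is a finite cutset. It is minimal, because each of its sites has a neighbour in $S_U$ and a neighbour in $U$, and every component of $U$ is infinite.

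**Step 2: pivotal sequences.** Let $\omega^v$ denote the configuration $\omega$ with $v$ opened. If $v\in\Lambda\setminus\{o\}$ is pivotal for $\mathcal E$, let $\mathbf t_v(\omega)$ list the pivotal sites for $\mathcal E$ in $\omega^v$, in order from $o$, up to and including $v$. The root is not listed. Neither the pivotality of $v$ nor $\mathbf t_v$ depends on the state of $v$.

Suppose $W=U$. The open cluster $C$ of $o$ lies in $S_U$. A site $v$ is pivotal exactly when it is adjacent to both $C$ and $U$. Equivalently, $v\in\Pi_U$ and $\omega^v\in A(v,\Pi_U)$.

In that case, the open self-avoiding paths from $o$ to $\Lambda^c$ in $\omega^v$ are exactly the concatenations of a self-avoiding path from $o$ to $v$ in $C\cup\{v\}$ with one from $v$ to $\Lambda^c$ in $U\cup\{v\}$. Hence

$$
\mathbf t_v(\omega)=\mathbf s(v,\Pi_U)(\omega^v).
$$

Both this sequence and the event $\{\omega^v\in A(v,\Pi_U)\}$ are determined by the sites of $S_U$, which are independent of $\{W=U\}$. Therefore, for $v\in\Pi_U$,

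$$
\mathbb P(W=U)\,\mathbb E[w(\mathbf s(v,\Pi_U));A(v,\Pi_U)]
=p_v\,\mathbb E[w(\mathbf t_v);\,v\text{ pivotal},\,W=U].
$$

**Step 3: summation.** Divide by $1-p_v$ and sum over $v$ and over $U\not\ni o$:

$$
\begin{aligned}
\sum_{U\not\ni o}\mathbb P(W=U)\,\Phi_w(\Pi_U)
&=\sum_v\frac{p_v}{1-p_v}\,\mathbb E[w(\mathbf t_v);\,v\text{ closed and pivotal}]\\
&=\mathbb E\Big[\sum_{v\text{ open and pivotal}}w(\mathbf t_v)\Big].
\end{aligned}
$$

The last sum is empty outside $\mathcal E$. On $\mathcal E$, the sequences $\mathbf t_v$ in it are distinct initial segments of one sequence, so the sum is at most $1$ by admissibility. Thus

$$
(1-\theta_n)\inf_\Pi\Phi_w(\Pi)\le\theta_n.
$$

Let $n\to\infty$ and take the supremum over $w$. ∎

### Proof of Corollary 2

**(a)** Apply Theorem 1 with $w(e_1,\dots,e_k)=g(k)/\sum_j g(j)$.

**(b)** Obtain the $r$-configuration from the $p$-configuration by retaining each open element with probability $r/p$. For $A(e,\Pi)$ to hold afterwards, it must hold beforehand, and all $N(e,\Pi)$ pivotal elements must be retained. Thus

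$$
\mathbb P_r(A(e,\Pi))\le\mathbb E_p[(r/p)^{N(e,\Pi)};A(e,\Pi)].
$$

Now apply (a) with $g(k)=(r/p)^k$.

If $0<r<p_c$, choosing $p\in(r,p_c)$ gives $\inf K_r=0$. Together with $\theta(r)\le K_r(\Pi)$, this proves Tang's edge-cutset theorem and Li's theorem, with minimal cutsets.

It remains to treat vertex cutsets in bond percolation. Let $\Pi$ be a minimal edge cutset with $K_r(\Pi)<r$, and let $S$ be the component of $x$ in $G-\Pi$. By minimality, each edge of $\Pi$ joins $S$ to an infinite component of $G-\Pi$. Let $D$ be the set of endpoints of these edges in $S$. Then $x\notin D$, since $K_r(\Pi)<r$.

Let $D'$ consist of the vertices of $D$ that can be reached from $x$ by a path meeting $D$ only at its end. This is a vertex cutset. It is minimal, because from each of its vertices one can leave $S$ immediately and continue to infinity. Finally,

$$
K_r(D')\le\sum_{v\in D'}\mathbb P_r(x\leftrightarrow v\text{ in }S)\le K_r(\Pi)/r,
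$$

which can be made arbitrarily small.

**(c)** Assume $\mathcal C>0$. Let $i\ge0$ be the current flowing away from $x$ when the voltage is $1$ at $x$ and $0$ at infinity. Give the path from $x$ ending with $e$ the weight $(1-p)p^{-|e|}i(e)$, and give all other sequences weight zero.

These weights are voltage drops, so they are admissible. For every finite minimal cutset, $\Phi_w(\Pi)=\sum_{e\in\Pi}i(e)=\mathcal C$. Hence $\operatorname{Cap}\ge\mathcal C$. The upper bound in (1) then gives $\theta\le2\operatorname{Cap}/(1+\operatorname{Cap})$. ∎

## 4. Proof of Theorem 3 and Corollary 4

To bound $L_r$, we must control paths that cross the cutset and return. We do this by choosing the cutset as a level set of a ratio of two Ising correlation functions.

On a finite connected multigraph, let $\langle\cdot\rangle$ denote expectation for the measure on $\sigma\in\{\pm1\}^V$ with weight $\exp(\beta\sum_{uv\in E}\sigma_u\sigma_v)$, where $\beta>0$. We use two classical facts.

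* **Griffiths' first inequality.** For arbitrary nonnegative edge couplings, every product of spins has nonnegative expectation. This follows by expanding the exponential.
* **Comparison with percolation.** For all vertices $u,v$,
$$
\mathbb P_{\tanh\beta}(u\leftrightarrow v)\le\langle\sigma_u\sigma_v\rangle\le\mathbb P_{1-e^{-2\beta}}(u\leftrightarrow v).\tag{4}
$$
Indeed, the middle term is the connection probability in the random-cluster model with $q=2$ and $p=1-e^{-2\beta}$. That model lies stochastically between Bernoulli percolations with parameters $p/(2-p)=\tanh\beta$ and $p$ [3, Theorems 1.16 and 3.21].

**Lemma 6.** *Let $x\ne y$ be vertices and put $m(\beta)=\langle\sigma_x\sigma_y\rangle$. There is a vertex set $S$ with $x\in S$ and $y\notin S$ whose edge boundary $\Delta S$ satisfies*

$$
\sum_{uv\in\Delta S}\langle\sigma_x\sigma_u\rangle\langle\sigma_x\sigma_v\rangle\le\frac{m\,m'}{1-m^2}.
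$$

*Proof.* Put $a(u)=\langle\sigma_x\sigma_u\rangle>0$ and $b(u)=\langle\sigma_y\sigma_u\rangle$. We first show that

$$
|a(u)b(v)-a(v)b(u)|\le\langle\sigma_x\sigma_y\sigma_u\sigma_v\rangle-m\langle\sigma_u\sigma_v\rangle.\tag{5}
$$

This is a case of Ginibre's inequality [2], and we recall his argument. Take independent copies $\sigma,\sigma'$ and set $\tau_i=\sigma_i\sigma'_i$. Given $\tau$, the configuration $\sigma$ is an Ising model with couplings $\beta(1+\tau_i\tau_j)\ge0$. Griffiths' inequality therefore gives

$$
\mathbb E[\sigma_x\sigma_y\sigma_u\sigma_v(1-\tau_u\tau_v)(1\pm\tau_x\tau_u)]\ge0.
$$

On expanding, the left side equals

$$
\langle\sigma_x\sigma_y\sigma_u\sigma_v\rangle-m\langle\sigma_u\sigma_v\rangle\pm\big(a(u)b(v)-a(v)b(u)\big).
$$

This proves (5), including when some of the four vertices coincide. The right side of (5), summed over all edges $uv$, equals $m'(\beta)$.

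Now let $f=b/a$. We have $0<m<1$, $f(x)=m$ and $f(y)=1/m$. For $\lambda\in(m,1/m)$, the set $S_\lambda=\{f\le\lambda\}$ contains $x$ but not $y$. An edge $uv$ belongs to $\Delta S_\lambda$ only if $\lambda$ lies between $f(u)$ and $f(v)$. Hence

$$
\begin{aligned}
\int_m^{1/m}\sum_{uv\in\Delta S_\lambda}a(u)a(v)\,d\lambda
&\le\sum_{uv\in E}a(u)a(v)\,|f(u)-f(v)|\\
&=\sum_{uv\in E}|a(u)b(v)-a(v)b(u)|\ \le\ m'.
\end{aligned}
$$

The interval has length $(1-m^2)/m$, so some $S_\lambda$ satisfies the claimed bound. ∎

### Proof of Theorem 3

Let $G_n$ be obtained from $G$ by identifying all vertices at distance greater than $n$ from $x$ into one vertex $y$, and deleting loops. It is a finite connected multigraph whose edges are edges of $G$. Write $m_n(\beta)=\langle\sigma_x\sigma_y\rangle$ for the Ising model on $G_n$.

Define $\beta_0<\beta_1$ by $1-e^{-2\beta_0}=s$ and $1-e^{-2\beta_1}=p$. Then $\tanh\beta_0=\sqrt r$.

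Realize Bernoulli$(r)$ percolation on $G$ as the intersection of two independent Bernoulli$(\sqrt r)$ configurations. Suppose an edge $e=uv$ of $G_n$ belongs to the cluster of $x$ in this intersection. Then, in $G_n$, the first configuration connects $x$ to $u$ and the second connects $x$ to $v$. So for all $\beta\ge\beta_0$, by (4),

$$
\mathbb P_r^G(e\in C(x))
\le\mathbb P_{\sqrt r}^{G_n}(x\leftrightarrow u)\,\mathbb P_{\sqrt r}^{G_n}(x\leftrightarrow v)
\le\langle\sigma_x\sigma_u\rangle\langle\sigma_x\sigma_v\rangle.
$$

The set $\Delta S$ given by Lemma 6 in $G_n$ is an edge cutset of $G$. Therefore

$$
\kappa\le\frac{m_nm_n'}{1-m_n^2}=-\frac12\,\frac{d}{d\beta}\log(1-m_n^2)\qquad(\beta\ge\beta_0).
$$

Integrating from $\beta_0$ to $\beta_1$ gives

$$
1-m_n(\beta_1)^2\le e^{-2\kappa(\beta_1-\beta_0)}=\left(\frac{1-p}{1-s}\right)^\kappa.
$$

By (4), $m_n(\beta_1)\le\mathbb P_p^{G_n}(x\leftrightarrow y)$, and this probability tends to $\theta(p)$. This proves (3).

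If $0<s<p_c$, choose $p\in(s,p_c)$. Then $\theta(p)=0$, so (3) forces $\kappa=0$. Hence $p_{{\rm cut},E}\ge(s/(2-s))^2$. Letting $s\uparrow p_c$ proves the first inequality in (2), which is trivial when $p_c=0$. The other two were recalled from [9] in Section 1. ∎

### Proof of Corollary 4

Suppose $p<p_1<p_c$, and put $\delta=(p_1-p)/(1-p)$. Almost surely all clusters of $\omega$ are finite. Contracting them and deleting loops gives an infinite, connected, locally finite multigraph $G/\omega$.

The union of $\omega$ with an independent Bernoulli$(\delta)$ configuration is Bernoulli$(p_1)$. By Fubini's theorem, $p_c(G/\omega)\ge\delta$ almost surely. Edge cutsets of $G/\omega$ are edge cutsets of $G$. Applying Theorem 3 to $G/\omega$ therefore gives the stated condition for every $0<r<(\delta/(2-\delta))^2$.

Conversely, the condition and Markov's inequality give $\theta(p+r-pr)=0$. Hence $p<p+r-pr\le p_c$. ∎

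## 5. Proof of Theorem 5

As in Kahn's counterexample [4], the first moment is made large by paths that cross a cutset and then reach many of its other elements. Call $(p_{{\rm cut},E},p_{{\rm cut},V},p_c)$ the *triple* of a graph.

Fix $\alpha\in(0,1)$, and put $\ell_k=k^2+1$ and $n_k=\lceil\alpha^{-2\ell_k}\rceil$. Take vertices $x=z_1,z_2,\dots$. Join $z_k$ to $z_{k+1}$ by one edge, and also by $n_k$ paths of length $2\ell_k$ with new, disjoint interiors. Call these paths the *$k$-strands*, and call the graph $G_\alpha$.

Let $Q_k$ consist of $z_k$ and its neighbours along strands. The sets $Q_k$ are disjoint. Let $G_\alpha^+$ be obtained from $G_\alpha$ by making each $Q_k$ a clique.

**Both graphs have $p_c=\alpha$.** For $p>\alpha$, the probability that no $k$-strand is entirely open is at most $\exp(-(p/\alpha)^{2\ell_k})$. These bounds are summable and less than $1$, and the events are independent. Thus $\theta(p)>0$.

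For each $k$, an infinite open path from $x$ must use either $z_kz_{k+1}$ or all $2\ell_k-2$ inner edges of some $k$-strand. The events that such an open crossing exists are independent in $k$. For $p<\alpha$ their probabilities are at most $p+n_kp^{2\ell_k-2}$, which tends to $p<1$. Thus $\theta(p)=0$, and in particular $\mathbb P_p(x\leftrightarrow z_k)\to0$.

**Both graphs have $p_{{\rm cut},E}\ge\alpha^2$.** Let $\Pi_k$ consist of $z_kz_{k+1}$ and, for each $k$-strand, one edge incident to its midpoint. This is a cutset. A midpoint in $C(x)$ must be connected along its strand to $Q_k$ or $Q_{k+1}$. Hence, for $0<p<\alpha^2$,

$$
L_p(\Pi_k)\le\mathbb P_p(x\leftrightarrow z_k)+2n_kp^{\ell_k-1}\longrightarrow0.
$$

**We have $p_{{\rm cut},E}(G_\alpha)\le\alpha^2$ and $p_{{\rm cut},V}(G_\alpha^+)\le\alpha^2$.** An edge cutset of $G_\alpha$ must meet every $k$-strand for some $k$. Otherwise, concatenating unmet strands gives an infinite path from $x$.

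Likewise, a vertex cutset of $G_\alpha^+$ must meet the interior of every $k$-strand for some $k$. This is because $Q_{k+1}$ joins the interior of each $k$-strand directly to that of each $(k+1)$-strand.

Every vertex or edge of a $k$-strand lies on a path from $x$ of length at most $k+\ell_k$. So in both cases, for $p>\alpha^2$,

$$
L_p(\Pi)\ge\inf_k n_kp^{k+\ell_k}\ge\inf_k p^k(p/\alpha^2)^{k^2+1}>0.
$$

**We have $p_{{\rm cut},V}(G_\alpha)=\alpha$.** For $k\ge2$, the singleton $\{z_k\}$ is a vertex cutset of $G_\alpha$, and $\mathbb P_p(x\leftrightarrow z_k)\to0$ when $p<\alpha$.

Since $p_{{\rm cut},E}\le p_{{\rm cut},V}\le p_c$, the triples of $G_\alpha$ and $G_\alpha^+$ are $(\alpha^2,\alpha,\alpha)$ and $(\alpha^2,\alpha^2,\alpha)$, respectively. A spherically symmetric tree $T$ with level sizes of order $c^{-n}$ has triple $(c,c,c)$ by [6].

Now glue $G_{\sqrt s}$, $G^+_{\sqrt t}$ and $T$ at their roots. A cutset of the resulting graph is a union of cutsets of the three pieces, and their first moments add. The root percolates exactly when it does so in some piece. The triple is therefore the coordinatewise minimum of

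$$
(s,\sqrt s,\sqrt s),\qquad(t,t,\sqrt t),\qquad(c,c,c).
$$

Since $s\le t\le c\le\sqrt s\le\sqrt t$, this minimum is $(s,t,c)$. ∎

## 6. What remains open

By Theorems 3 and 5, the infimum of $p_{\rm cut}$ over graphs with $p_c=c$ lies between $c^2/(2-c)^2$ and $c^2$. I have not closed this gap, which is a factor of at most $4$. I also do not know whether $\theta>0$ implies $\operatorname{Cap}>0$ on every graph, as it does on trees.
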